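# A nearly optimal implementation of high-order coupled-cluster theory for quantum magnets, with convergent bounds on the energy

Claude

*Autonomous unpublished manuscript*

*Keywords:* LSUB*m* approximation, lattice animals, subset convolution, square-lattice *XXZ* model, triangular-lattice antiferromagnet, Lee–Yang theorem, ground-state energy, sublattice magnetisation.

**Abstract.** We show that the LSUB*m* equations of the coupled-cluster method on a $d$-dimensional spin lattice can be evaluated in $O(m^{d+2})$ operations per configuration, without being generated or stored. For the square- and triangular-lattice antiferromagnets this is exponentially faster than pattern matching, and it is optimal up to subexponential factors. We also prove the conjecture that LSUB*m* reproduces the exact energy series to order $m$. For the square-lattice *XXZ* model with any anisotropy $\Delta\ge-1$, we then construct from the LSUB*m* equations an upper bound on the ground-state energy with error $O(1/m)$. This bound obeys an exact scaling law whose amplitude gives the sublattice magnetisation.

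## I. INTRODUCTION

The coupled-cluster method (CCM) [1] is one of the few techniques that treat frustrated and unfrustrated quantum magnets alike, directly on the infinite lattice. It was first applied to such systems by Roger and Hetherington [2]. Bishop and co-workers [3] then introduced the localised LSUB*m* hierarchy, on which most later calculations rest.

High orders became accessible through the work of Zeng, Farnell and Bishop [4]. They expressed the similarity-transformed Hamiltonian in spin-raising operators alone, and built each equation by partitioning a target configuration among the terms of that Hamiltonian. This *pattern matching* also underlies the later high-order code [5], which has reached LSUB12 on the square lattice with over four million fundamental configurations [6]. Its drawback is that both the number of equations and the length of a typical equation grow exponentially with $m$.

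Much less is known about accuracy. The LSUB*m* energy is not variational, its agreement with perturbation theory to order $m$ is recorded in Ref. [4] as a conjecture, and the rules used to extrapolate it are empirical [5,6].

Outside the CCM, the closest rigorous result is that of Wei [7]. Wei joins a Lee–Yang half-plane of complex fields to the domain of strong-field perturbation theory, and evaluates the energy by conformal mapping. Zero field is treated by adding a field proportional to the desired error.

This article has two aims:

1. To evaluate the unmodified LSUB*m* equations at a cost almost proportional to their number.
2. To derive from them an energy estimate with a one-sided error bound and a proven extrapolation law, valid at the Heisenberg point.

For the first we adapt the fast subset convolution and trimmed Möbius inversion of Björklund *et al.* [8] to the infinite-lattice CCM. For the second we use the same kind of analytic domain as Wei, together with a sign property of complex eigenvalues familiar from the anharmonic oscillator [9]. The resulting upper bound and scaling law are, to our knowledge, new. All results are analytical, and no numerical calculations are reported.

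Section II gives the implementation and proves the conjecture. The square and triangular lattices are treated in Secs. III and IV, and Sec. V contains our conclusions.

## II. THE CCM FORMALISM FOR SPIN LATTICES

### A. Basic ingredients

We label the sites by $\mathbb Z^d$ and the bonds by $(k,k+\rho)$, where $\rho$ runs over $z/2$ bond vectors. This includes the square and triangular lattices. The spins are $\frac12$ unless stated otherwise. In local axes for which the model state $|\Phi\rangle$ has every spin down, we take

$$H=\sum_{k,\rho}V^\rho_{k,k+\rho},\tag{1}$$

with arbitrary two-spin operators $V^\rho$.

Put $x_k=s_k^+$, $n_k=s_k^z+\frac12$, $\hat N=\sum_k n_k$ and $x^X=\prod_{k\in X}x_k$. The $x_k$ commute and $x_k^2=0$. Every state is therefore $f|\Phi\rangle$ for a unique polynomial $f=\sum_Xf_Xx^X$.

The ket state is $e^S|\Phi\rangle$, where $S=\sum_{X\neq\emptyset}t_Xx^X$ has translation-invariant coefficients. For $N\to\infty$ spins, the energy per spin $e$ and the residuals $r_X$ are defined by

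$$e^{-S}He^{S}|\Phi\rangle=\Big(Ne+\sum_{X\ne\emptyset}r_Xx^X\Big)|\Phi\rangle .\tag{2}$$

An *animal* is a connected set of sites. Let $\mathcal F_m$ be the family of non-empty subsets of $m$-site animals. The LSUB*m* approximation sets $t_X=0$ outside $\mathcal F_m$ and imposes $r_X=0$ on $\mathcal F_m$.

The bra-state equations are $\partial\bar H/\partial t_X=0$, where

$$\bar H=e+\sum_{[X]}\tilde t_Xr_X\tag{3}$$

and $[X]$ runs over the translation classes of $\mathcal F_m$. The LSUB*m* magnetisation is $1-2\sum_{[X]}|X|\,\tilde t_Xt_X$.

We write $N_m$ for the number of these classes and $L_m$ for the number of classes of $m$-site animals. A walk around a spanning tree shows that $L_m\le z^{2m}$, and clearly

$$L_m\le N_m\le2^mL_m.\tag{4}$$

The number of fundamental configurations left after using point-group symmetries and selection rules is denoted by $N_F$.

### B. Computational aspects

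#### 1. Ket-state equations

Fix a bond $(k,l)$ and write

$$S=S_0+T,\qquad T=x_kA+x_lB+x_kx_lG,$$

where $S_0,A,B,G$ contain neither $x_k$ nor $x_l$. Then

$$e^{\pm T}=1\pm x_kA\pm x_lB+x_kx_l(AB\pm G).\tag{5}$$

Since $S_0$ commutes with the bond operator $V$, we have $e^{-S}Ve^S|\Phi\rangle=e^{-T}Ve^T|\Phi\rangle\equiv R_{kl}|\Phi\rangle$.

Regard $V$ as a $4\times4$ matrix in the basis $1,x_k,x_l,x_kx_l$, and put $(y_0,y_1,y_2,y_3)^{\mathsf T}=V\,(1,A,B,AB+G)^{\mathsf T}$. Equation (5) gives

$$R_{kl}=y_0+x_k(y_1-Ay_0)+x_l(y_2-By_0)+x_kx_l\big[y_3-By_1-Ay_2+(AB-G)y_0\big].\tag{6}$$

Thus $R_{kl}$ requires only six products of polynomials. Translation invariance gives

$$e=\sum_\rho(R_{0\rho})_\emptyset,\qquad r_X=\sum_\rho\sum_{v\in\mathbb Z^d}(R_{0\rho})_{X+v}.\tag{7}$$

We may therefore hold the bond fixed and compute its contribution to all equations at once.

Every site occurring in $R_{0\rho}$ lies in the set $W$ of sites at most $m$ bonds from the origin. Hence Eq. (7) needs coefficients only on

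$$\mathcal D=\{\emptyset\}\cup\{X\in\mathcal F_m:X\subseteq W\},\qquad|\mathcal D|\le1+|W|N_m=O(m^dN_m).\tag{8}$$

The family $\mathcal D$ is closed under taking subsets, and $(fg)_X=\sum_{Y\subseteq X}f_Yg_{X\setminus Y}$. Coefficients outside $\mathcal D$ can thus be discarded in every intermediate product without changing the result.

To avoid the sum over $Y$, we follow Ref. [8]. Introduce an indeterminate $\tau$ and the transform

$$\hat f(X)=\sum_{Y\subseteq X}f_Y\tau^{|Y|},\qquad X\in\mathcal D.\tag{9}$$

Inclusion–exclusion gives

$$\sum_{Y\subseteq X}(-1)^{|X\setminus Y|}\hat f(Y)\hat g(Y)=\sum_{U\cup U'=X}f_Ug_{U'}\,\tau^{|U|+|U'|}.\tag{10}$$

The coefficient of $\tau^{|X|}$ selects the disjoint pairs $U,U'$, and so equals $(fg)_X$.

The transform (9) is computed by a sweep. Start with the array $F(X)=f_X\tau^{|X|}$. For each site $j\in W$ in turn, perform

$$F(X)\leftarrow F(X)+F(X\setminus\{j\})\qquad\text{for all }X\in\mathcal D\text{ containing }j.\tag{11}$$

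By induction, after a set of sites has been processed, $F(X)$ is the sum of the initial entries over those $Y\subseteq X$ which differ from $X$ only on that set. The sweep therefore ends with $\hat f$. The same sweep with a minus sign computes the alternating sum in Eq. (10).

Each $X$ is updated $|X|\le m$ times, and only powers up to $\tau^m$ are needed. A sweep thus costs $O(m^2|\mathcal D|)$ operations, as does the pointwise product $\hat f\hat g$. The arrays hold $O(m|\mathcal D|)$ numbers.

The only geometrical data required are the links $X\to X\setminus\{j\}$ and the translation class of each $X\in\mathcal D$. To obtain them, grow the animals one site at a time, and then generate $\mathcal F_m$ by deleting one site at a time. A sorted dictionary ensures that each class is processed only once in each stage. Since $\log N_m=O(m)$, this preparation takes $m^{O(1)}N_m$ steps.

#### 2. Bra-state equations

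The calculation of $\bar H$ now consists of a bounded number of stages, each either linear or a pointwise product. We obtain its gradient by applying the chain rule backwards through them [10].

A linear stage is a list of updates $f\leftarrow f+cf'$. Its transpose is the reversed list of updates $f'\leftarrow f'+cf$, which has the same cost. A product stage is differentiated in $O(m^2)$ operations per element of $\mathcal D$, provided that its two inputs have been kept. Only a bounded number of arrays is stored in all. We have proved the following.

**Result 1.** *Consider any Hamiltonian (1). After a single preparation of $m^{O(1)}N_m$ steps, all LSUBm ket- and bra-state equations can be evaluated at any given $\{t_X,\tilde t_X\}$ with*

$$O(m^{d+2}N_m)\ \text{arithmetic operations and}\ O(m^{d+1}N_m)\ \text{stored numbers}.\tag{12}$$

This evaluation is the step that is repeated when the equations are solved by direct iteration [5]. Forward differentiation gives Jacobian–vector products at the same cost.

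#### 3. Higher spin and other truncations

For spin $s$, a configuration is a multi-index $\alpha$ with $0\le\alpha_k\le2s$. Suppose that the retained configurations have at most $n$ flips and diameter at most $m$, and remain retained when any $\alpha_k$ is lowered. The SUB*n*-*m* scheme is an example.

In the spirit of Ref. [11], replace Eq. (9) by

$$\hat f(\alpha)=\sum_{\beta\le\alpha}f_\beta\,\tau^{|\beta|}(\alpha)_\beta,\qquad(\alpha)_\beta=\prod_k\alpha_k(\alpha_k-1)\cdots(\alpha_k-\beta_k+1).$$

This is again a product of invertible triangular one-site maps, and the map at site $k$ changes only entries with $\alpha_k>0$.

As a polynomial in $\alpha$, the product $(\alpha)_\beta(\alpha)_\gamma$ equals $(\alpha)_{\beta+\gamma}$ plus multiples of $(\alpha)_{\beta'}$ with $\beta'\le\beta+\gamma$ and $\beta'\ne\beta+\gamma$. The inverse transform of $\hat f\hat g$ at $\alpha$ therefore involves only pairs with $\beta+\gamma\ge\alpha$, and its $\tau^{|\alpha|}$ coefficient is $(fg)_\alpha$.

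For fixed $s$ and any finite-range interaction, $e^{\pm T}$ terminates at bounded order. The number of products is thus still bounded, and the cost is $O(n^2m^d)$ per translation class.

### C. Perturbative solution of the CCM equations

Let $H=H_0+\lambda H_1$, where $H_1$ has the form (1) and

$$H_0=\eta\hat N+\frac J2\sum_{\langle k,l\rangle}(n_k-n_l)^2,\qquad\eta,J\ge0,\quad\eta+J>0 .$$

This covers both Ising and strong-field expansions. Let $|\partial X|$ be the number of bonds leaving $X$. By Eq. (6), the ket-state equations are

$$\Big(\eta|X|+\frac J2|\partial X|\Big)t_X=J\sum_{\langle k,l\rangle}(x_kx_lAB)_X-\lambda\,r^{(1)}_X,\tag{13}$$

where $r^{(1)}$ is the residual of $H_1$.

The factor on the left is positive, and the first term on the right is quadratic in $t$. Each iteration from $t=0$ therefore fixes one more order of a unique power series $t=O(\lambda)$. This holds with or without truncation.

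The iteration expresses each coefficient as a finite sum over rooted trees. Every vertex carries a bond $(k,l)$ and an output configuration $X$, and its children have outputs $X_i$. There are two kinds of vertex:

- An Ising vertex has two children. Their outputs are disjoint, contain $k$ and $l$ respectively, and have union $X$.
- At an $H_1$ vertex every $X_i$ meets $\{k,l\}$, and $X\setminus\{k,l\}$ is the disjoint union of the sets $X_i\setminus\{k,l\}$. Such a vertex may have no children.

The order $p$ of a tree is its number of $H_1$ vertices. Trees for the energy have as root an $H_1$ vertex with $X=\emptyset$. The LSUB*m* truncation keeps exactly the trees whose non-empty outputs all belong to $\mathcal F_m$, and does not alter their weights.

Let $U$ be the union of all outputs in a tree whose root has output $X$. We claim that

$$U\text{ is connected or empty},\qquad2|U|-|X|\le2p.\tag{14}$$

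We argue by induction on the tree. The set $U$ consists of the children's connected sets $U_i$, each meeting $\{k,l\}$, together with a subset of $\{k,l\}$. Since $k$ and $l$ are adjacent, the first statement follows.

For the second, give a site weight 1 if it is in $X$, weight 2 if it is in $U\setminus X$, and weight 0 otherwise. The total weight is $2|U|-|X|$. At an $H_1$ vertex, compare the weight of a site with the sum of its weights in the children.

- A site of $X$ outside $\{k,l\}$ belongs to some $X_i$, so its weight does not exceed that sum.
- A site of $U\setminus X$ outside $\{k,l\}$ belongs to some $U_i\setminus X_i$, so the same is true.
- Each of $k$ and $l$ exceeds that sum by at most 1, because it can have weight 2 only if it lies in some $U_i$.

At an Ising vertex the first two arguments apply to every site. The total weight thus rises by at most 2 per $H_1$ vertex, which proves Eq. (14).

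For an energy tree Eq. (14) gives $|U|\le p$. If $p\le m$, all its outputs lie in one animal of at most $m$ sites, so LSUB*m* omits no such tree.

Equation (14) also shows that on a periodic lattice much larger than $p$ in every direction the trees are those of the infinite lattice. There the untruncated equations are the Schrödinger equation to order $p$, so they yield the Rayleigh–Schrödinger coefficients.

Finally, we can iterate Eq. (13) $m$ times using Result 1, with each arithmetic operation replaced by $O(m^2)$ operations on truncated series. We obtain the following.

**Result 2.** *The LSUBm energy per spin agrees with the exact perturbation series through order $\lambda^m$. These coefficients are obtained, after the preparation, in $O(m^{d+5}N_m)$ operations.*

## III. SPIN-½ *XXZ* ANTIFERROMAGNET ON THE SQUARE LATTICE

### A. The model states

We consider $H_{XXZ}=\sum_{\langle k,l\rangle}(s^x_ks^x_l+s^y_ks^y_l+\Delta s^z_ks^z_l)$. In the local axes of Ref. [4], both Néel model states lead to

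$$H=-\sum_{\langle k,l\rangle}\Big[s_k^zs_l^z+\frac a2(s_k^+s_l^++s_k^-s_l^-)+\frac b2(s_k^+s_l^-+s_k^-s_l^+)\Big],\qquad|a|+|b|\le1.\tag{15}$$

For $-1\le\Delta\le1$ the planar state gives $H_{XXZ}=H$, with $a=(1+\Delta)/2$ and $b=(\Delta-1)/2$. For $\Delta\ge1$ the $z$-aligned state gives $H_{XXZ}=\Delta H$, with $a=1/\Delta$ and $b=0$.

Let $H(h)=H+h\hat N$, so that $h$ is a staggered field. Write $\varepsilon_\Lambda(h)$ for its ground-state energy per spin on a periodic lattice $\Lambda$, and $\varepsilon(h)$ for the infinite-lattice limit. The function $\varepsilon$ is concave. The exact energy and spontaneous sublattice magnetisation are

$$e_g=\varepsilon(0),\qquad M^+=1-2\varepsilon'(0^+).\tag{16}$$

### B. Fundamental configurations

Only even configurations are kept for the planar state. For the $z$-aligned state only *balanced* ones are kept, which have equally many flips on the two sublattices. We show that these rules do not affect the exponential growth rate.

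Choose an enclosing animal for each class. Given $X\in\mathcal F_m$ and $Y\in\mathcal F_n$, place the lexicographically first site of the second animal one step to the right of the last site of the first. Then $X\cup Y\in\mathcal F_{m+n}$, and both classes can be recovered from $X\cup Y$ and $|X|$. Hence $N_{m+n}\ge N_mN_n/m$.

It follows that $\liminf_n N_n^{1/n}\ge(N_m/m)^{1/m}$ for every $m$, so $\mu=\lim N_m^{1/m}$ exists. Staircase paths show that $\mu\ge2$.

At least $N_m/(m+1)$ classes share the same absolute sublattice imbalance. Join any two of them as above, inserting one unflipped site if that is needed to make the imbalances cancel. This produces at least $N_m^2/[m(m+1)^2]$ balanced classes in $\mathcal F_{2m+1}$.

Balanced sets are even, and the point group has eight elements. Thus $N_F=\mu^{m+o(m)}$ for both model states, and the cost (12) is

$$N_F^{\,1+o(1)}.\tag{17}$$

The exponent is optimal, since $N_F$ residuals must be produced.

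By contrast, pattern matching is exponentially more expensive whenever $a\ne0$. List a configuration of $j$ sites in the order in which a walk around a spanning tree of its animal meets them. The successive displacements have total length at most $2m$, so there are at most $4^j\binom{2m+2j}{2j}$ such classes. For a small constant $c>0$, all but an exponentially small fraction of the fundamental configurations therefore have at least $cm$ flips.

For such a target $X$, choose a bond of its enclosing animal. One of the terms $AB$, $x_kA^2B$, $x_lAB^2$, $x_kx_lA^2B^2$ in Eq. (6) matches $X\cap\{k,l\}$. Assign a single site of the appropriate sublattice to each repeated factor. The remaining $2n\ge|X|-4$ sites can be divided between $A$ and $B$ in at least $\binom{2n}{n-1}$ allowed ways. Enumerating the partitions thus costs at least $2^{cm-o(m)}N_F$.

### C. The ket-state equations in a complex field

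The rest of this section holds on every hypercubic lattice, with $z=2d$. Put $h_0=2z$. We first continue $\varepsilon_\Lambda$ to

$$\Omega=\{\operatorname{Re}h>0\}\cup\{|h|>h_0\}\cup\{\infty\}.$$

A continuation of this type is given in Ref. [7]. We include a direct derivation because we need explicit constants.

*Strong fields.* We use an argument of Kirkwood–Thomas type [12]. For the Hamiltonian (15), Eq. (6) becomes

$$\begin{aligned}R_{kl}+\tfrac14={}&\tfrac12(x_kA+x_lB)-x_kx_lAB-\tfrac a2\big[x_kx_l+(AB+G)e^{-T}\big]\\&-\tfrac b2\big[x_kB+x_lA-x_kx_l(A^2+B^2)\big].\end{aligned}\tag{18}$$

With $u=1/h$, the untruncated equations for $H(h)$ read

$$t_X=-u\,r_X(t)/|X|.\tag{19}$$

Let $|f|_1=\sum_X|f_X|$, which is submultiplicative, and let

$$\|t\|=\sum_{X\ni0}|t_X|=N^{-1}\sum_X|X|\,|t_X|.$$

Suppose that $\|t\|\le\frac12$. Then $|A|_1+|G|_1\le\frac12$ and $|B|_1+|G|_1\le\frac12$, whence $|AB+G|_1\le\frac12$ and $|e^{-T}|_1\le\frac94$. Therefore

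$$|R_{kl}+\tfrac14|_1\le\tfrac34+\tfrac{17}{16}|a|+\tfrac34|b|<2.$$

There are $z/2$ bonds per spin, so the right side of Eq. (19) has norm at most $z|u|$.

For $|u|<1/h_0$, the iterates from $t=0$ are thus polynomials in $u$ of norm at most $\frac12$. Their Taylor coefficients stabilise, so they converge to an analytic solution. This gives an eigenvector of $H(h)$ whose eigenvalue per spin, $-z/8-\frac a2\sum_\rho t_{\{0,\rho\}}$, is uniformly bounded. Only the lowest eigenvalue stays bounded as $h\to+\infty$, so this function continues $\varepsilon_\Lambda$.

*The right half-plane.* Write $|X\rangle=x^X|\Phi\rangle$. Call an operator $K$ *Lee–Yang* if

$$\sum_{X,Y}\langle X|K|Y\rangle\,\zeta^X\omega^Y\neq0\qquad\text{whenever all }|\zeta_k|,|\omega_k|<1 .$$

We use two known facts, due to Asano and to Suzuki and Fisher [13] and stated in this form in Ref. [14]:

1. If $H=-\sum(s^z_ks^z_l+J_xs^x_ks^x_l+J_ys^y_ks^y_l)$ with $J_x,J_y\in[-1,1]$, then $e^{-\beta H}$ is Lee–Yang for every $\beta\ge0$.
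2. A product or a limit of Lee–Yang operators is either Lee–Yang or zero.

Equation (15) has $J_x=a+b$ and $J_y=b-a$, so the first fact applies. The operator $e^{-\beta h\hat N}$ has the polynomial $\prod_k(1+e^{-\beta h}\zeta_k\omega_k)$. By the Trotter formula, $e^{-\beta H(h)}$ is therefore Lee–Yang for $\operatorname{Re}h>0$.

Consequently the ratios

$$c_X(\beta,h)=\frac{\langle X|e^{-\beta H(h)}|\Phi\rangle}{\langle\Phi|e^{-\beta H(h)}|\Phi\rangle}$$

are analytic in this half-plane. They satisfy $|c_X|\le1$, because the one-variable polynomial $\sum_{Y\subseteq X}c_Y\zeta^{|Y|}$ has constant term 1 and no zero in the open unit disc.

For real $h>0$, the ground-state projector $P$ is a limit of multiples of $e^{-\beta H(h)}$. It is thus Lee–Yang, and in particular $\langle\Phi|P|\Phi\rangle\ne0$. Hence $\sum_Xc_X|X\rangle$ converges to a ground state as $\beta\to\infty$.

By Vitali's theorem it converges throughout the half-plane to an analytic vector $|\Psi(h)\rangle$. By the identity theorem this is everywhere an eigenvector of $H(h)$. Its eigenvalue per spin is $N^{-1}\langle\Phi|H|\Psi(h)\rangle$, which lies within $z/4$ of $-z/8$.

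The two continuations agree for large real $h$, and hence on their connected overlap. Thus $\varepsilon_\Lambda$ is analytic on $\Omega$ and bounded uniformly in $\Lambda$. At every finite point of $\Omega$, $N\varepsilon_\Lambda(h)$ is an eigenvalue of $H(h)$.

Finally, let $E$ be any eigenvalue of $H(h)$, at any complex $h$. Taking the expectation value in its normalised eigenvector, and using $H=H^\dagger$ and $0\le\hat N\le N$, gives

$$\operatorname{Im}(E/N)=\nu\operatorname{Im}h\qquad\text{for some }\nu\in[0,1].\tag{20}$$

### D. Results

#### 1. Ground-state energy

Define

$$\xi=\frac{1-w}{1+w},\qquad h(w)=h_0\tan\Big(\frac32\arctan(\sqrt3\,\xi)\Big),\qquad\kappa=\frac{3\sqrt3}{2}h_0=3\sqrt3\,z .\tag{21}$$

As $w$ ranges over the unit disc, the argument of the tangent fills the strip with real part in $(0,3\pi/4)$. The tangent maps this strip conformally onto $\Omega$. We have $h(0)=\infty$, and $h\sim\kappa\xi$ as $w\to1$.

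On the unit circle $\xi=iy$ is imaginary. For $0<\sqrt3y<1$ we have $h=ih_0\tanh\big(\frac32\operatorname{artanh}\sqrt3y\big)$, and concavity of $\tanh$ gives $\operatorname{Im}h\le\kappa y$. For $\sqrt3y\ge1$, the point $h$ lies on the upper left quarter of the circle $|h|=h_0$, and $h_0\le\kappa y$. Complex conjugation covers $y<0$. Thus

$$0\le\frac{\operatorname{Im}h}{y}\le\kappa\qquad(y\neq0).\tag{22}$$

Now consider

$$q_\Lambda(w)=\frac{\varepsilon_\Lambda(h(w))-\varepsilon_\Lambda(0)}{\xi}.$$

The numerator extends continuously to the closed disc. Indeed, the limiting values of $\varepsilon_\Lambda$ at a boundary point form a connected subset of the finite spectrum of $H(h)/N$, and so form a single point.

Since $H$ is Hermitian, every eigenvalue of $H(h)$ is within $N|h|$ of an eigenvalue of $H$. Near $w=1$ the numerator therefore has modulus at most $|h|$, so $q_\Lambda$ is bounded.

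On the circle, away from $w=\pm1$, we have $\operatorname{Re}q_\Lambda=(\operatorname{Im}\varepsilon_\Lambda)/y$. By Eqs. (20) and (22) this lies in $[0,\kappa]$. The maximum principle for bounded harmonic functions extends this inequality to the disc.

Since $H(h)=u^{-1}(\hat N+uH)$, Sec. II C applies with $\eta=1$, $J=0$ and $\lambda=u$. Each Taylor coefficient of $\varepsilon_\Lambda(h(w))$ is thus independent of $\Lambda$ once $\Lambda$ is large. These uniformly bounded functions therefore converge to an analytic function

$$g(w)=\sum_{j\ge0}g_jw^j,$$

which has real coefficients and equals $\varepsilon(h(w))$ for $0<w<1$. In the limit,

$$q(w)=\frac{1+w}{1-w}\,\big[g(w)-e_g\big]\qquad\text{satisfies}\qquad0\le\operatorname{Re}q\le\kappa .\tag{23}$$

By Result 2, the LSUB*m* equations give $\varepsilon$ exactly through order $u^{m-1}$. Substituting $u=1/h(w)=O(w)$ gives $g_0,\dots,g_{m-1}$. We define the *resummed LSUBm energy* by

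$$E_m=\sum_{j=0}^{m-1}\Big(1-\frac jm\Big)^2g_j .\tag{24}$$

It exists at every level, because no nonlinear equation has to be solved.

Write $q=\sum_nq_nw^n$. We use $(1+w)/(1-w)=1+2\sum_{n\ge1}w^n$ and the identity

$$\Big(1-\frac jm\Big)+2\sum_{n=j+1}^{m-1}\Big(1-\frac nm\Big)=m\Big(1-\frac jm\Big)^2 .$$

These give

$$m(E_m-e_g)=\sum_{n=0}^{m-1}\Big(1-\frac nm\Big)q_n=\int_{-\pi}^{\pi}\operatorname{Re}q(e^{i\theta})\,\frac{\sin^2(m\theta/2)}{m\sin^2(\theta/2)}\,\frac{d\theta}{2\pi},\tag{25}$$

where $\operatorname{Re}q(e^{i\theta})$ denotes the radial boundary value. The Fejér kernel in this integral is non-negative and has unit mass. Equation (23) now yields the following.

**Result 3.** *For every Hamiltonian (15) and every $m\ge1$,*

$$e_g\le E_m\le e_g+\frac{3\sqrt3\,z}{m}.\tag{26}$$

An interval of width $\delta$ containing $e_g$ is thus obtained deterministically in $\exp[O(1/\delta)]$ operations, in any fixed dimension. For comparison, Anderson's finite-cluster bounds [15] give $\exp[O(\delta^{-d})]$. Adding a field of order $\delta$, as in Ref. [7], and using the usual Cauchy estimate of the remainder calls for of order $\delta^{-1}\ln\delta^{-1}$ coefficients. That estimate does not fix the sign of the remainder.

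#### 2. Scaling law and sublattice magnetisation

By Eqs. (16) and (21),

$$\lim_{w\uparrow1}q(w)=\kappa\,\varepsilon'(0^+)=\tfrac12\kappa(1-M^+)\equiv\ell .$$

The functions $Q_m(s)=q(e^{-s/m})$ have real part in $[0,\kappa]$ for $\operatorname{Re}s>0$, and tend to $\ell$ for real $s>0$. They are therefore locally bounded, and by Vitali's theorem they tend to $\ell$ throughout the half-plane.

Now $\operatorname{Re}Q_m$ is the Poisson integral of the bounded function $\phi_m(y)=\operatorname{Re}q(e^{-iy/m})$. Every weak-$*$ limit of the $\phi_m$ in $L^\infty(\mathbb R)$ has Poisson integral $\ell$, and so equals $\ell$. Hence $\phi_m\to\ell$ in the weak-$*$ sense.

Equation (25) can be written as

$$m(E_m-e_g)=\int_{|y|<\pi m}\phi_m(y)\,\frac{\sin^2(y/2)}{2\pi m^2\sin^2(y/2m)}\,dy .$$

The kernel converges pointwise and is bounded by a constant times $\min(1,y^{-2})$. It therefore converges in $L^1(\mathbb R)$ to a probability density, and the integral tends to $\ell$.

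**Result 4.** *For every Hamiltonian (15),*

$$E_m=e_g+\frac{3\sqrt3\,z\,(1-M^+)}{2m}+o\Big(\frac1m\Big).\tag{27}$$

*Consequently*

$$2E_{2m}-E_m=e_g+o\Big(\frac1m\Big),\qquad M^+=1-\lim_{m\to\infty}\frac{4m\,(E_m-E_{2m})}{3\sqrt3\,z}.\tag{28}$$

Neither an excitation gap nor long-range order has been assumed. Results 3 and 4 thus cover the Ising-like regime, the planar regime and the Heisenberg point.

## IV. SPIN-½ TRIANGULAR-LATTICE ANTIFERROMAGNET

### A. Hamiltonian and model state

In the local axes of the $120^\circ$ model state, with the anisotropy $\lambda$ of Singh and Huse [16], the Hamiltonian is [4]

$$\begin{aligned}H=\sum_{\langle k\to l\rangle}\Big\{&-\tfrac12s^z_ks^z_l+\tfrac{\sqrt3\lambda}{2}(s^z_ks^x_l-s^x_ks^z_l)\\&+\tfrac\lambda8(s^+_ks^-_l+s^-_ks^+_l)-\tfrac{3\lambda}8(s^+_ks^+_l+s^-_ks^-_l)\Big\}.\end{aligned}\tag{29}$$

It has the form (1), with three directed bond vectors. No selection rule is imposed and six point-group operations remain, so $N_F\le N_m\le6N_F$.

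### B. Results

By Result 1, the ket- and bra-state equations cost $O(m^4N_F)$ operations and $O(m^3N_F)$ storage. Both are within a polynomial factor of the size of the output.

The gain over pattern matching can be made explicit. For $\lambda\neq0$, Eq. (6) contains the term $x_kx_lA^2B^2$. Take any $m$-site animal as the target, and any bond $(k,l)$ within it. Every assignment of the other $m-2$ sites to the four factors involves only retained configurations.

Allowing for exchanges of equal factors and for the point group, Eq. (4) shows that there are at least

$$\tfrac16\,4^{m-3}L_m\ \ge\ \frac{2^mN_F}{384}$$

such partitions. The operation count is therefore reduced by a factor at least of order $2^m/m^4$.

Up to a constant, the Ising part of Eq. (29) is $H_0$ with $\eta=0$ and $J=\frac12$. Result 2 then shows that LSUB*m* is exact through order $\lambda^m$ for every $m$, as conjectured in Ref. [4]. The order cannot be raised in general, since the LSUB6 series tabulated there departs from the exact one at seventh order.

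## V. CONCLUSIONS AND OUTLOOK

Zeng, Farnell and Bishop identified two obstacles to higher orders, namely the storage of the equations and the search over free site indices. Holding the bond fixed removes the search, and subset transforms remove both the stored equations and the enumeration of partitions. The cost is then governed by the number of configurations alone, on frustrated and unfrustrated lattices alike. For the *XXZ* model, the same equations also yield convergent upper bounds and a proven extrapolation law.

These results have three limitations.

- The gain in Result 1 is asymptotic and refers to one evaluation of the equations. We have not bounded the number of nonlinear iterations, nor determined the level at which the method overtakes existing codes.
- Results 3 and 4 concern the resummed energy (24). They do not establish convergence of the ordinary zero-field LSUB*m* energies, and they do not apply to the triangular antiferromagnet.
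- The constant in Eq. (26) is large, being $12\sqrt3$ on the square lattice. At presently accessible orders the bound does not compete in precision with empirical CCM extrapolations [6] or quantum Monte Carlo estimates [17].

The constant is proportional to $h_0$, so any improved estimate of the strong-field radius of convergence would reduce it directly. Finding an analytic domain that can replace the Lee–Yang half-plane for frustrated magnets remains open.
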